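\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
{
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf A product inequality for Kazhdan-Lusztig polynomials of matroids}\\

{\small
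\begin{quote}
\noindent{\em Abstract.}
We prove that the Kazhdan-Lusztig polynomial of any matroid dominates, coefficient by coefficient and equivariantly, the product of the polynomials of its restriction and contraction at any flat. This is the matroid counterpart of Kalai's inequality for $g$-polynomials of polytopes. We apply it to Nasr's conjecture that Kazhdan-Lusztig polynomials and $Z$-polynomials decrease along rank-preserving weak maps, which we prove for binary matroids and for hyperplane splits. By a separate argument, we show that the linear coefficient decreases along every rank-preserving weak map.
\end{quote}}

\section{Introduction}
All matroids in this paper are loopless. Every matroid $M$ has a {\bf Kazhdan-Lusztig polynomial} $P_M(t)$ \cite{EPW} and a {\bf \boldmath{$Z$}-polynomial} \cite{PXY}
$$Z_M(t)=\sum_F t^{\rk F}P_{M/F}(t),$$
where $F$ runs over the flats. A finite group $W$ of symmetries refines these to polynomials $P_M^W(t)$ and $Z_M^W(t)$ with coefficients in the representation ring of $W$ \cite{GPY,PXY}. We write $f\succeq g$ if the coefficients of $f-g$ are non-negative integers or, in the equivariant setting, honest representations.

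The calculations for uniform matroids \cite{GPY} and for $q$-niform matroids \cite{Pro} supported the conjecture that $P_M^W(t)\succeq 0$, which is now a theorem of Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW}. The conjectured inequalities among the coefficients of a single polynomial have fared less well: Cheng and Liu \cite{CL} showed that $P_M(t)$ need not be unimodal. Our subject is inequalities between the polynomials of different matroids. The basic result of this kind is \cite[Theorem 1.4]{BHMPW}.

\begin{theorem}\label{known}
If $W$ acts on $M$ and fixes the flat $F$, then $P_M^W(t)\succeq P_{M/F}^W(t)$.
\end{theorem}

A much stronger form of monotonicity is expected. Let $M$ and $N$ be matroids on the same ground set $E$. We write $M\to N$, and speak of a {\bf rank-preserving weak map}, if every basis of $N$ is a basis of $M$. Equivalently, the base polytope of $N$ lies inside that of $M$. The following conjecture is due to Nasr \cite[Conjecture 8.22]{EMPV}; the case where $M$ is uniform was proposed earlier by Gedeon.

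\begin{conjecture}\label{nasr}
If $M\to N$, then $P_M(t)\succeq P_N(t)$ and $Z_M(t)\succeq Z_N(t)$.
\end{conjecture}

For any flat $F$, we have $M\to (M|F)\oplus(M/F)$, and both polynomials are multiplicative under direct sums. Conjecture \ref{nasr} therefore predicts a strengthening of Theorem \ref{known}. Our main result confirms this prediction for every matroid, in equivariant form.

\begin{theorem}\label{product}
Let $M$ be any matroid, let $F$ be a flat, and let $W$ be a finite group that acts on $M$ and fixes $F$. Then
$$P_M^W(t)\succeq P_{M|F}^W(t)\,P_{M/F}^W(t)\qquad\text{and}\qquad Z_M^W(t)\succeq Z_{M|F}^W(t)\,Z_{M/F}^W(t).$$
\end{theorem}

Our second theorem collects what we can prove about Conjecture \ref{nasr} itself.

\begin{theorem}\label{weak}
Let $M\to N$ be a rank-preserving weak map.
\begin{enumerate}
\item If $W$ permutes $E$ and preserves both matroids, then the coefficient of $t$ in $P_M^W(t)-P_N^W(t)$ is an honest representation.
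\item The coefficients of $t$ and $t^2$ in $Z_M(t)-Z_N(t)$ are non-negative.
\item Conjecture \ref{nasr} holds for $M\to N$ in each of the following cases:
\begin{itemize}
\item $M$ is binary (for example, graphic or regular);
\item for some $S\subseteq E$ and some integer $k$, the bases of $N$ are exactly the bases of $M$ with at most $k$ elements in $S$;
\item the rank is at most $4$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
Kalai conjectured that $g_\Delta(t)\succeq g_F(t)\,g_{\Delta/F}(t)$ for every face $F$ of a convex polytope $\Delta$. Braden and MacPherson proved this for rational polytopes \cite{BM-Kalai}; see \cite{Braden} for the general case. The first inequality of Theorem \ref{product} is the analogous statement for matroids, although the positivity property behind the proof for polytopes fails here (Example \ref{negative}). To our knowledge, even the consequence $P_M(t)\succeq P_{M|F}(t)$ is new. Its analogue for Bruhat order is false, since $P_{e,w_0}=1$ in every finite Coxeter group.
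\end{remark}

\begin{remark}
Monotonicity along weak maps has been established for Whitney numbers by Lucas \cite{Lucas}, for flag $h$-vectors by Liu and Mason \cite{LM}, and for Chow polynomials in \cite{EMPV}. For $P_M(t)$ and $Z_M(t)$, it was proved for relaxations of stressed hyperplanes by Ferroni, Nasr, and Vecchi \cite{FNV}; these fall under the second case of Theorem \ref{weak}(3). In rank at least $3$, the linear coefficient of $P_M(t)$ is the number of hyperplanes minus the number of points. Every matroid has a rank-preserving weak map to a direct sum of rank one matroids, so Theorem \ref{weak}(1) extends the classical theorem that this difference is non-negative \cite{Greene}.
\end{remark}

\begin{remark}
We do not prove Conjecture \ref{nasr} in full. For a general weak map, our methods do not reach the coefficient of $t^2$ in $P_M(t)$. We do show that its statement about $Z$-polynomials follows from its statement about Kazhdan-Lusztig polynomials (Proposition \ref{reduction}).
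\end{remark}

The proof of Theorem \ref{product} rests on the fact that the graded M\"obius algebra of $M|F$ is both a subalgebra and a quotient of that of $M$. An extension lemma (Lemma \ref{extend}), applied once over each of the two algebras, gives maps in both directions between the intersection cohomology of $M$ and a sum of shifted copies of the intersection cohomology of $M|F$. A degree argument shows that one composite is invertible. Theorem \ref{weak}(1) comes instead from the Hodge-Riemann relations in degree one, applied to the restrictions of $N$ to the hyperplanes of $M$.

\section{Modules over the graded M\"obius algebra}\label{sec:modules}
Let $M$ be a matroid on $E$ with lattice of flats $L$. Its {\bf graded M\"obius algebra} $\HH(M)$ has a basis $\{y_F\mid F\in L\}$ over $\Q$, with $y_F$ in degree $\rk F$. The product $y_Fy_G$ equals $y_{F\vee G}$ if $\rk F+\rk G=\rk(F\vee G)$, and is zero otherwise. The elements $y_e:=y_{\cl(e)}$ generate the ideal $\mm$ of positive degree elements. If $F\subseteq G$, then $y_G$ is a multiple of $y_F$.

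Modules are graded and finite dimensional, and maps have degree zero unless we say otherwise. We write $V^*$ for the dual of a module $V$, with $(y\lambda)(v)=\lambda(yv)$.

We call an $\HH(M)$-module $V$ {\bf split} if it has a decomposition $V=\bigoplus_{F\in L}C_F$ into graded subspaces such that
\begin{equation}\label{split}
y_FV=\bigoplus_{G\supseteq F}C_G\qquad\text{for every $F\in L$.}
\end{equation}
In this case $\mm V=\bigoplus_{F\neq\emptyset}C_F$, and so $V/\mm V\cong C_\emptyset$. Shifts and direct sums of split modules are split.

\begin{example}\label{restrict}
For any subset $S\subseteq E$, the subalgebra of $\HH(M)$ generated by $\{y_e\mid e\in S\}$ is $\HH(M|S)$, with the flat $G$ of $M|S$ corresponding to $y_{\cl(G)}$. A split $\HH(M)$-module remains split over $\HH(M|S)$. Indeed, a flat $F$ of $M$ contains $\cl(G)$ if and only if $F\cap S$ contains $G$, so we may use the subspaces
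$$C'_G:=\bigoplus_{F\cap S=G}C_F.$$
\end{example}

\begin{example}\label{inflate}
If $F$ is a flat, there is also an algebra homomorphism $\HH(M)\to\HH(M|F)$, which fixes $y_G$ for $G\subseteq F$ and kills all other $y_G$. It is the identity on the subalgebra $\HH(M|F)$. A split $\HH(M|F)$-module becomes a split $\HH(M)$-module through this homomorphism, with $C_G=0$ for $G\not\subseteq F$.
\end{example}

The next lemma is modeled on the usual way of extending morphisms one stratum at a time, as in \cite{BM-moment}. See \cite{BP,parity} for related intrinsic approaches to the intersection cohomology of a matroid.

\begin{lemma}\label{extend}
Let $V$ and $V'$ be $\HH(M)$-modules such that $V$ and $(V')^*$ are split. Let $\Sigma\subseteq L$ be closed under passing to larger flats, and put $V_\Sigma:=\sum_{F\in\Sigma}y_FV$. Suppose that $\varphi:V_\Sigma\to V'$ is $\HH(M)$-linear and that $\varphi(y_FV)\subseteq y_FV'$ for all $F\in\Sigma$. Then $\varphi$ extends to an $\HH(M)$-linear map $V\to V'$.
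\end{lemma}

\begin{proof}
Choose decompositions $V=\bigoplus C_G$ and $D:=(V')^*=\bigoplus D_G$ as in Equation \eqref{split}. Let $F$ be maximal among the flats outside $\Sigma$. By induction, it is enough to extend $\varphi$ to $V_{\Sigma\cup\{F\}}=V_\Sigma\oplus C_F$ in such a way that $\varphi(C_F)\subseteq y_FV'$.

We claim that, for any homogeneous $a\in V$, there is an element $a'\in V'$ of the same degree with
\begin{equation}\label{lift}
y_Ga'=\varphi(y_Ga)\qquad\text{for all $G\supsetneq F$.}
\end{equation}
Regard $V'$ as the dual of $D$. For $G\supsetneq F$, the element $\varphi(y_Ga)$ lies in $y_GV'$, so it vanishes on the kernel of $y_G$ in $D$. The formula
$$\lambda_G(y_Gd):=\varphi(y_Ga)(d)$$
therefore defines a linear functional $\lambda_G$ on $y_GD$. If $G\subseteq G'$, write $y_{G'}=y_Gz$. Then
$$\lambda_{G'}(y_{G'}d)=\varphi(zy_Ga)(d)=\varphi(y_Ga)(zd)=\lambda_G(y_{G'}d),$$
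so $\lambda_{G'}$ is a restriction of $\lambda_G$. Define $a'$ to be $\lambda_G$ on $D_G$ for each $G\supsetneq F$, and zero on the remaining summands. It is homogeneous of the required degree. By Equation \eqref{split}, it agrees with $\lambda_G$ on all of $y_GD$, which is Equation \eqref{lift}.

Now take a homogeneous basis of $C_F$. Write each basis vector as $y_Fa$ with $a$ homogeneous, and put $\varphi(y_Fa):=y_Fa'$. If $e\in F$, then $y_e$ kills both $y_Fa$ and $y_Fa'$. If $e\notin F$, then $y_ey_F=y_G$ for a flat $G\supsetneq F$, and Equation \eqref{lift} gives $y_e\varphi(y_Fa)=\varphi(y_ey_Fa)$. Thus the extension is $\HH(M)$-linear.
\end{proof}

\section{Intersection cohomology}\label{sec:ih}
Let $M$ have rank $r$. Its {\bf intersection cohomology} is an $\HH(M)$-module $\IH(M)\supseteq\HH(M)$, concentrated in degrees $0$ through $r$ and one dimensional in degrees $0$ and $r$. Any group $W$ that acts on $M$ acts compatibly on $\IH(M)$. We use the following facts from \cite{BHMPW}. Statements 1 and 2 are contained in Theorem 1.6 of that paper, Statement 3 is Theorem 1.9 together with Proposition 1.7, and Statement 4 is proved in its Sections 5 and 6.

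\begin{theorem}\label{facts}
The module $\IH(M)$ has the following properties.
\begin{enumerate}
\item There are perfect $W$-invariant pairings $\IH^k(M)\times\IH^{r-k}(M)\to\Q$ with $\langle ya,b\rangle=\langle a,yb\rangle$ for $y\in\HH(M)$, and $\langle 1,y_E\rangle=1$.
\item Let $r\geq 2$ and $\ell=\sum_{e\in E}y_e$. If $0\neq a\in\IH^1(M)$ and $\ell^{r-1}a=0$, then $\langle a,\ell^{r-2}a\rangle<0$.
\item The equivariant Poincar\'e polynomials of $\IH(M)$ and $\IH(M)/\mm\IH(M)$ are $Z_M^W(t)$ and $P_M^W(t)$, respectively. If $r>0$, the second space lies in degrees less than $r/2$.
\item For each flat $F$, the module $y_F\IH(M)$ is isomorphic to $\IH(M/F)$ shifted up by $\rk F$, equivariantly for the stabilizer of $F$. Here $\HH(M)$ acts on $\IH(M/F)$ through the surjection $\HH(M)\to\HH(M/F)$ that kills $y_e$ for $e\in F$ and sends $y_e$ to $y_e$ otherwise.
\end{enumerate}
\end{theorem}

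\begin{lemma}\label{ihsplit}
The module $\IH(M)$ and its dual are split. The summand $C_F$ of $\IH(M)$ has Poincar\'e polynomial $t^{\rk F}P_{M/F}(t)$.
\end{lemma}

\begin{proof}
Put $V=\IH(M)$, and let $C_F$ be a graded complement to $\mm y_FV=\sum_{G\supsetneq F}y_GV$ in $y_FV$. Its Poincar\'e polynomial is as stated, by Theorem \ref{facts}(3,4). Downward induction gives $y_FV=\sum_{G\supseteq F}C_G$, and in particular $V=\sum_GC_G$. This sum is direct, because
$$\sum_G\dim C_G=\sum_GP_{M/G}(1)=Z_M(1)=\dim V.$$
Finally, $V^*$ is a shift of $V$ by Theorem \ref{facts}(1).
\end{proof}

The following lemma uses the same degree argument that shows $\IH(M)$ to be indecomposable in \cite{BHMPW}.

\begin{lemma}\label{rigid}
Let $\theta$ be an $\HH(M)$-linear endomorphism of $V=\IH(M)$ that is homogeneous of degree $d\leq 0$. If $\theta(y_EV)=0$, then $\theta=0$.
\end{lemma}

\begin{proof}
Suppose not, and choose a maximal flat $F$ with $\theta(y_FV)\neq 0$. Then $c:=\crk F$ is positive. By Theorem \ref{facts}(4), $\theta$ induces a nonzero endomorphism of $\IH(M/F)$ of degree $d$. By maximality of $F$, it vanishes on $\mm\IH(M/F)$, so its image is killed by $\mm$. The quotient $\IH(M/F)/\mm\IH(M/F)$ lies in degrees less than $c/2$. The subspace killed by $\mm$ is dual to this quotient under the pairing, so it lies in degrees greater than $c/2$. This forces $d>0$, a contradiction.
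\end{proof}

For the next two results, fix a subset $S\subseteq E$, and put
$$F:=\cl(S),\qquad B:=\HH(M|S),\qquad J:=\IH(M|S),\qquad V:=\IH(M).$$
The element $y_F$ spans the top degree part of $B$, and $y_FJ$ is the one dimensional top degree part of $J$. All positive degree elements of $B$ kill both $y_FJ$ and $y_FV$. By Lemma \ref{ihsplit} and Example \ref{restrict}, both $V$ and $V^*$ are split over $B$. The same is true of $J\otimes U$ and its dual for any finite dimensional graded vector space $U$, where $B$ acts on the first factor.

\begin{proposition}\label{surjective}
If $\psi:V\to J\otimes U$ is $B$-linear and $\psi(y_FV)=y_FJ\otimes U$, then $\psi$ is surjective.
\end{proposition}

\begin{proof}
Choose a graded linear section $y_FJ\otimes U\to y_FV$ of $\psi$. It is automatically $B$-linear. Apply Lemma \ref{extend} to the matroid $M|S$, with $\Sigma$ consisting of its maximal flat, to extend the section to a $B$-linear map $\iota:J\otimes U\to V$. Then $\theta:=\psi\iota-\id$ vanishes on $y_FJ\otimes U$.

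Let $u_1,\ldots,u_n$ be a homogeneous basis of $U$. The component of $\theta$ from $J\otimes u_j$ to $J\otimes u_i$ is an endomorphism of $J$ of degree $\deg u_j-\deg u_i$ that kills $y_FJ$. By Lemma \ref{rigid}, it is zero unless $\deg u_i<\deg u_j$. Hence $\theta$ is nilpotent, $\psi\iota$ is invertible, and $\psi$ is surjective.
\end{proof}

Our first application is the statement that one expects from the decomposition theorem in the realizable case; compare \cite{BV}.

\begin{corollary}\label{decomposition}
There is a $B$-linear surjection $V\to J\otimes\IH(M/F)$, which can be chosen equivariant for any finite group that acts on $M$ and preserves $S$. In particular, if $S$ spans $M$, then
\begin{equation}\label{deletion}
\sum_{G\in L,\ G\cap S=\emptyset}t^{\rk G}P_{M/G}(t)\;\succeq\;P_{M|S}(t).
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{facts}(4) gives an equivariant isomorphism $y_FV\to y_FJ\otimes\IH(M/F)$, and it is $B$-linear. Extend it to $V$ by Lemma \ref{extend}, applied to $M|S$, and average the extension over the group. Averaging preserves $B$-linearity and does not change the map on $y_FV$, so Proposition \ref{surjective} applies.

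If $S$ spans, we obtain a surjection $V\to J$. Take the quotient of each side by the action of the positive degree part of $B$. By Example \ref{restrict} and Lemma \ref{ihsplit}, the two quotients have the Poincar\'e polynomials in Equation \eqref{deletion}.
\end{proof}

When $S$ is a flat, Example \ref{inflate} lets us ask for a map that is linear over all of $\HH(M)$. This stronger linearity is what gives information about $P_M(t)$.

\begin{proof}[\bf Proof of Theorem \ref{product}]
Take $S=F$. The inequality for $Z$-polynomials follows from Corollary \ref{decomposition} and Theorem \ref{facts}(3).

For the other inequality, let $U:=\IH(M/F)/\mm\IH(M/F)$, which has equivariant Poincar\'e polynomial $P_{M/F}^W(t)$. Make $J\otimes U$ into an $\HH(M)$-module through the homomorphism $\HH(M)\to B$. Its dual is split over $\HH(M)$ by Example \ref{inflate}. Theorem \ref{facts}(4) gives a $W$-equivariant surjection
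$$\varphi:\;y_FV\longrightarrow y_FV/\mm y_FV\;\cong\;y_FJ\otimes U.$$
This map is $\HH(M)$-linear, since $\mm$ kills the target, and it vanishes on $y_GV$ for every $G\supsetneq F$. We may therefore apply Lemma \ref{extend} to the matroid $M$, with $\Sigma$ the set of flats containing $F$. After averaging over $W$, we obtain an equivariant $\HH(M)$-linear map
$$\psi:V\longrightarrow J\otimes U$$
that extends $\varphi$. It is in particular $B$-linear, and so it is surjective by Proposition \ref{surjective}. Because it is $\HH(M)$-linear, it descends to a surjection
$$V/\mm V\longrightarrow (J/\mm J)\otimes U$$
of graded representations of $W$. Now take equivariant Poincar\'e polynomials.
\end{proof}

\begin{example}
Iterating Theorem \ref{product}, any chain of flats $\emptyset=F_0\subset\cdots\subset F_k=E$ gives
$$P_M(t)\succeq\prod_{i=1}^kP_{(M|F_i)/F_{i-1}}(t).$$
Thus the polynomial of any interval in $L$ is a lower bound for $P_M(t)$. In particular, the formulas of \cite{GPY,Pro} give explicit lower bounds for every matroid with a uniform or $q$-niform interval. For the matroids of complete graphs, we obtain $P_{K_{a+b-1}}(t)\succeq P_{K_a}(t)P_{K_b}(t)$.
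\end{example}

\begin{example}\label{negative}
In \cite{BM-Kalai}, Kalai's inequality is deduced from an expansion with non-negative terms, one for each stratum in the closure of the given stratum. The corresponding expansion for a flat $F$ of a matroid is
$$P_{M/G}(t)=\sum_{G\subseteq G'\subseteq F}R_{G'}(t)\,P_{(M|G')/G}(t)\qquad\text{for all flats $G\subseteq F$},$$
which determines the polynomials $R_{G'}(t)$ recursively. These can have negative coefficients. Let $M$ be uniform of rank $4$ on five elements, and let $F$ have three elements. Then $P_{M/G}(t)$ equals $1+5t$, $1+2t$, $1$, and $1$ for $|G|=0,1,2,3$, and every $(M|G')/G$ is Boolean. M\"obius inversion gives
$$R_\emptyset(t)=(1+5t)-3(1+2t)+3-1=-t.$$
Our argument avoids this problem by splitting off only the term $G'=F$.
\end{example}

\section{Weak maps}\label{sec:weak}
Throughout this section, $M\to N$ is a rank-preserving weak map of matroids of rank $r$ on $E$. Every independent set of $N$ is independent in $M$. Consequently,
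\begin{equation}\label{closure}
\cl_M(I)\subseteq\cl_N(I)\qquad\text{whenever $I$ is independent in $N$.}
\end{equation}
Since $N$ is loopless, each parallel class of $N$ is a union of parallel classes of $M$. We write $L^k(M)$ for the set of flats of rank $k$. For $c\in\Q^E$ and $S\subseteq E$, put $c(S):=\sum_{e\in S}c_e$.

We begin with the linear coefficient. For a matroid $X$ whose ground set is contained in $E$, define
$$f_{X,c}(s):=\sum_{\text{bases $I$ of $X$}}\ \prod_{e\in I}(1+sc_e).$$

\begin{lemma}\label{index}
Suppose that $X$ has rank $k\geq 2$.
\begin{enumerate}
\item If $c$ sums to zero on every parallel class of $X$, then $f_{X,c}$ is constant.
\item If not, and if $f'_{X,c}(0)=0$, then $f''_{X,c}(0)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\HH(X)$, put $\ell=\sum_e y_e$ and $a=\sum_e c_ey_e$. Then $(\ell+sa)^k$ is $k!\,f_{X,c}(s)$ times the top degree basis element. We have $a=0$ exactly when $c$ sums to zero on every parallel class. This proves the first statement, and the second is Theorem \ref{facts}(2).
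\end{proof}

Call a hyperplane $H$ of $M$ {\bf good} if it has rank $r-1$ in $N$. In that case, $\cl_N(H)$ is a hyperplane of $N$. Let
$$\pi:\Q^{L^{r-1}(M)}\longrightarrow\Q^{L^{r-1}(N)}$$
send the basis vector of a good hyperplane $H$ to that of $\cl_N(H)$, and kill the other basis vectors. If $G$ is a hyperplane of $N$, then each basis $I$ of $N|G$ lies in exactly one hyperplane of $M$, namely $\cl_M(I)$. By Equation \eqref{closure}, this hyperplane is good and has closure $G$ in $N$. It follows that $\pi$ is surjective, and that
\begin{equation}\label{partition}
f_{N|G,\,c}(s)=\sum_{\substack{H\text{ good}\\ \cl_N(H)=G}}f_{N|H,\,c}(s).
\end{equation}

Let $K\subseteq\Q^E$ consist of the vectors that are constant on each parallel class of $M$ and sum to zero on each parallel class of $N$.

\begin{proposition}\label{linear}
Suppose that $r\geq 3$. Define $\Phi:K\to\Q^{L^{r-1}(M)}$ by
$$\Phi(c)_H:=\begin{cases}f'_{N|H,\,c}(0)&\text{if $H$ is good,}\\ c(H)&\text{otherwise.}\end{cases}$$
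Then $\Phi$ is an injective linear map from $K$ to $\ker\pi$.
\end{proposition}

\begin{proof}
Linearity is clear. Let $c\in K$. A hyperplane $G$ of $N$ is a union of parallel classes, so the left side of Equation \eqref{partition} is constant by Lemma \ref{index}(1). Differentiating once at $s=0$ shows that $\pi\Phi(c)=0$. Differentiating twice and summing over $G$ gives
$$\sum_{H\text{ good}}f''_{N|H,\,c}(0)=0.$$

Now suppose that $\Phi(c)=0$. By Lemma \ref{index}, no term of this sum is positive, so every term is zero. By the same lemma, $c$ sums to zero on each parallel class of $N|H$ whenever $H$ is good. In particular, $c(H)=0$ for good hyperplanes. This holds for the other hyperplanes of $M$ by the definition of $\Phi$, and we also have $c(E)=0$.

It follows by downward induction that $c(F)=0$ for every flat $F$ of $M$. Indeed, a flat $F$ of corank at least $2$ is covered by $m\geq 2$ flats $F_1,\ldots,F_m$, and the sets $F_i\sm F$ partition $E\sm F$. Therefore
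$$(m-1)\,c(F)=\sum_{i=1}^m c(F_i)-c(E)=0.$$
Since $c$ is constant on each flat of rank one, we conclude that $c=0$.
\end{proof}

Next, we reduce the study of $Z$-polynomials to that of Kazhdan-Lusztig polynomials. For each flat $G$ of $N$, choose a basis $I_G$ of $N|G$ and put $F_G:=\cl_M(I_G)$, so that $F_G\subseteq G$ and $\rk_MF_G=\rk_NG$. Define the loopless minor
$$M_G:=(M/F_G)\,|\,(E\sm G).$$

\begin{proposition}\label{reduction}
There is a rank-preserving weak map $M_G\to N/G$ for each flat $G$ of $N$, and
$$Z_M(t)-Z_N(t)\;\succeq\;\sum_G t^{\rk_NG}\Big(P_{M_G}(t)-P_{N/G}(t)\Big).$$
\end{proposition}

\begin{proof}
If $I$ is a basis of $N/G$, then $I\cup I_G$ is a basis of $N$ and hence of $M$. So $I$ is a basis of $M/F_G$ contained in $E\sm G$. This gives the weak map and shows that $E\sm G$ spans $M/F_G$. Equation \eqref{deletion}, applied to $M/F_G$ and multiplied by $t^{\rk_NG}$, says that
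$$\sum_{F_G\subseteq F\subseteq G}t^{\rk_MF}P_{M/F}(t)\;\succeq\;t^{\rk_NG}P_{M_G}(t),$$
where $F$ runs over flats of $M$. Every $F$ in this sum has $\cl_N(F)=G$, so no flat occurs for two different choices of $G$. Sum over $G$, and use the non-negativity of $P_{M/F}(t)$ for the flats that do not occur at all.
\end{proof}

The structure of weak maps out of binary matroids was worked out by Lucas \cite{Lucas}. We include a proof of the statement that we need.

\begin{lemma}\label{binary}
If $M$ is binary and $N\neq M$, then $M$ has a flat $F$ such that the matroid $M':=(M|F)\oplus(M/F)$ satisfies $M'\neq M$ and $M'\to N$.
\end{lemma}

\begin{proof}
Any two bases of $M$ are connected by single exchanges. Hence there are a basis $I$ of $N$ and elements $x_0\in I$ and $y_0\notin I$ such that $I-x_0+y_0$ is a basis of $M$ but not of $N$. Form a directed graph on $E$ as follows. For $x\in I$ and $y\notin I$, draw an arc $x\to y$ if $I-x+y$ is a basis of $M$, and draw the reverse arc as well if it is a basis of $N$. Call an arc {\bf strict} if its reverse is absent. Thus $x_0\to y_0$ is strict.

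We claim that no strict arc lies on a directed cycle. Otherwise, take a shortest directed cycle $C$ containing a strict arc; it has length at least $4$. It has no chord. Indeed, a strict chord would give a shorter such cycle. A chord with arcs in both directions would divide $C$ into two shorter directed cycles, one of which contains a strict arc.

Let $I'$ be the symmetric difference of $I$ with the vertex set of $C$. Represent $M$ over $\mathbb{F}_2$ in standard form with respect to $I$. The square submatrix indexed by the vertices of $C$ has exactly two nonzero entries in each row, so it is singular, and $I'$ is not a basis of $M$. On the other hand, the exchanges in $N$ among these vertices include every second edge of $C$ and omit at least one edge of $C$. They therefore admit a unique perfect matching, which implies that $I'$ is a basis of $N$ \cite[Theorem 39.13]{Schrijver}. This contradiction proves the claim.

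Let $S$ be the set of vertices reachable from $y_0$, and let $F:=E\sm S$. Then $y_0\in S$ and $x_0\in F$, and no arc leaves $S$. So the fundamental circuit in $M$ of each element of $F\sm I$ lies in $F$, and the fundamental circuit in $N$ of each element of $S\sm I$ lies in $S$. This gives
$$\rk_MF=|I\cap F|\qquad\text{and}\qquad\rk_NS=|I\cap S|.$$
Every basis of $N$ thus has at least $\rk_MF$ elements in $F$, which makes it a basis of $M'$. The set $I-x_0+y_0$ is not a basis of $M'$. Finally, $M'$ has no loops because $N$ has none, so $F$ is a flat.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{weak}]
For the first statement, we may assume that $r\geq 3$, since otherwise both polynomials are $1$. Comparing the coefficients of $t$ and $t^{r-1}$ in the palindromic polynomial $Z_M^W(t)$ shows that the coefficient of $t$ in $P_M^W(t)$ is
$$\big[\Q^{L^{r-1}(M)}\big]-\big[\Q^{L^1(M)}\big],$$
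and likewise for $N$. Summing over the parallel classes of $N$ identifies $K$ with the kernel of an equivariant surjection $\Q^{L^1(M)}\to\Q^{L^1(N)}$. The coefficient of $t$ in $P_M^W(t)-P_N^W(t)$ is therefore $[\ker\pi]-[K]$. This is an honest representation, because the injection of Proposition \ref{linear} is equivariant.

For the second statement, palindromicity lets us look instead at the coefficient of $t^{r-k}$ for $k=1,2$. A flat $G$ of corank $c$ contributes to this coefficient in Proposition \ref{reduction} through the coefficient of $t^{c-k}$ in $P_{M_G}(t)-P_{N/G}(t)$. The contribution vanishes unless $0\leq c-k<c/2$, which forces $c-k\leq 1$. Constant terms cancel, and linear terms are non-negative by the first statement.

It remains to treat the three cases of the third statement. Suppose first that $M$ is binary and $N\neq M$. Take $M'$ as in Lemma \ref{binary}. Theorem \ref{product} gives $P_M(t)\succeq P_{M'}(t)$ and $Z_M(t)\succeq Z_{M'}(t)$. Since $M'$ is binary and has fewer bases than $M$, we are done by induction on the number of bases.

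Next, suppose that $N\neq M$ is cut out by the inequality $|I\cap S|\leq k$, and put $F:=E\sm S$. If $k$ is the minimum of $|I\cap S|$ over the bases of $M$, then $N=(M|F)\oplus(M/F)$. The set $F$ is a flat because $N$ is loopless, and Theorem \ref{product} applies.

Otherwise, the hyperplane $\sum_{e\in S}x_e=k$ meets the relative interior of the base polytope of $M$ and cuts it into two halves. The function $\sum_{e\in S}x_e$ changes by at most $1$ along each edge, so the cut creates no new vertices. One half is therefore the base polytope of $N$. The section is a face of this half, and so it is the base polytope of a matroid $N_0$. Each edge of the other half is an edge either of the original polytope or of the section. By the characterization of base polytopes through their edge directions \cite{GGMS}, that half is the base polytope of a matroid $N'$. Both $N_0$ and $N'$ are loopless, since the section contains a point with all coordinates positive. Moreover,
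$$N_0=(N'|F)\oplus(N'/F),$$
so $F$ is a flat of $N'$. The Kazhdan-Lusztig polynomial and the $Z$-polynomial are valuative, by \cite[Theorem 8.8]{AS} and \cite[Theorem 9.3]{FS}, respectively. Hence
$$P_M(t)-P_N(t)=P_{N'}(t)-P_{N_0}(t)\qquad\text{and}\qquad Z_M(t)-Z_N(t)=Z_{N'}(t)-Z_{N_0}(t).$$
Both right sides have non-negative coefficients by Theorem \ref{product}, applied to $N'$.

Finally, if $r\leq 4$, then the Kazhdan-Lusztig polynomials have degree at most $1$, and the $Z$-polynomials are palindromic of degree at most $4$. This case follows from the first two statements.
\end{proof}

\end{document}
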